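# Smoothly trivial loops of Legendrian spheres: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabloff and Sullivan proved that for $n\ge2$ infinitely many Legendrian $n$-spheres in $\mathbb R^{2n+1}$ carry a loop that is contractible through smooth spheres but not through Legendrian ones. We prove in half a page that *every* Legendrian sphere carries such a loop, of infinite order. An independent supplement gives pairwise non-isotopic spheres with non-contractible loops that are even formally trivial.

## 1. Introduction

Give $\mathbb R^{2n+1}=J^1\mathbb R^n$ the contact form $\alpha=dz-y\cdot dx$. As in [SS], let $\mathcal L$ be the space of Legendrian embeddings $S^n\to\mathbb R^{2n+1}$ modulo orientation-preserving reparametrization, with the quotient of the $C^\infty$ topology. The main theorem of [SS] is the following.

**Theorem** ([SS, Theorem 1.2]). *For every $n\ge 2$ there is an infinite family of Legendrian $n$-spheres $\Lambda\subset\mathbb R^{2n+1}$, each with a nontrivial element of $\pi_1(\mathcal L,\Lambda)$ that is contractible as a loop of smooth spheres.*

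### Previous work

The only earlier proof of this theorem that I know is the original one. It adapts Hutchings' spectral sequence for families of Morse functions to construct operators on generating family homology [SS, Theorem 1.1]. It builds the spheres by spinning and surgery, and computes their homology with a cobordism exact sequence. It contracts the loops smoothly using a theorem on spaces of long knots.

For $n=1$, the first such loops are due to Kálmán [K]. Fernández, Martínez-Aguinaga and Presas showed that formal invariants already detect them [FMP2]. They also produced examples in $S^3$ by rotating a knot with a loop of unitary matrices and computing a rotation number [FMP1, §5]. Okamoto and Poppr [OP] treat tori in the unit cotangent bundle of $\mathbb R^3$ using contact homology.

### What is new

**Theorem A.** *Let $n\ge2$. For every Legendrian $n$-sphere $\Lambda\subset\mathbb R^{2n+1}$, the group $\pi_1(\mathcal L,\Lambda)$ contains an element of infinite order that is contractible as a loop of smooth embeddings.*

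This contains the Sabloff–Sullivan theorem, since any infinite family of spheres will now do. One can take their spheres, the pairwise non-isotopic spheres of [EES], or those of Theorem B below.

**Section 2 is the whole proof of Theorem A.** It uses a determinant and the simple connectivity of $S^n$ and $S^3$. The idea of a unitary rotation is the one used in dimension three in [FMP1]. The phase $\det^2$ is Arnold's [A], and its real lifts are the gradings of [Se]. Our observation is that for $n\ge2$ these ideas apply to every sphere, and that the maximum of a grading defines a circle-valued function directly on the quotient $\mathcal L$.

The loops of Theorem A are not those of [SS], on which this function is constant. A reader may also want loops that no such classical invariant detects. Section 3 supplies them, together with a direct construction of infinitely many isotopy classes.

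**Theorem B.** *Let $n\ge2$. There are Legendrian $n$-spheres $\Lambda_k\subset \mathbb R^{2n+1}$, $k\ge3$, and loops $\gamma_k$ based at $\Lambda_k$, with the following properties.*

1. *Each Legendrian isotopy class contains only finitely many of the $\Lambda_k$.*
2. *The loop $\gamma_k$ is contractible through smooth embeddings, and even through formal Legendrian embeddings.*
3. *The loop $\gamma_k$ is not contractible in $\mathcal L$. It lifts to a loop of generating families that acts nontrivially on generating family homology.*

Formal triviality is not addressed in [SS]. Neither of our proofs uses a result proved there.

## 2. Proof of Theorem A

Put $w=x+iy\in\mathbb C^n$ and $\zeta=z-\frac12x\cdot y$. In the coordinates $(w,\zeta)$,
$$\alpha=d\zeta+\tfrac12\operatorname{Im}(\bar w\cdot dw).$$
So $U(n)$, acting on $w$, preserves $\alpha$. Consider the loop of Legendrian spheres
$$t\longmapsto A_t\Lambda,\qquad A_t=\operatorname{diag}(e^{it},e^{it},1,\dots,1),\qquad 0\le t\le2\pi .$$

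**The loop is smoothly contractible.** Identify $(w_1,w_2)$ with the quaternion $w_1+w_2\mathbf j$. The group $S^3$ of unit quaternions acts on $\mathbb R^{2n+1}$ by multiplying this quaternion on the left and fixing $w_3,\dots,w_n,\zeta$. The map $A_t$ is the action of $e^{it}\in S^3$. Contracting this circle in $S^3$ contracts our loop through smooth embeddings.

**The loop has infinite order in $\pi_1(\mathcal L,\Lambda)$.** We construct a continuous map $\mu:\mathcal L\to S^1$ such that
$$\mu(A\Lambda)=(\det A)^2\,\mu(\Lambda)\qquad\text{for all }A\in U(n).\tag{$*$}$$
This suffices, because then $\mu(A_t\Lambda)=e^{4it}\mu(\Lambda)$ has degree $4$.

Let $\iota:S^n\to\mathbb R^{2n+1}$ be a Legendrian embedding. Given $q\in S^n$ and a basis of $T_qS^n$, let $P$ be the complex $n\times n$ matrix whose columns are the images of the basis vectors under $d(w\circ\iota)$.

The imaginary part of $P^*P$ is the matrix of $\iota^*d\alpha$, which is zero. The real part is positive definite, because $dw$ is injective on $\ker\alpha$. Hence $\det P\neq0$. A change of basis multiplies $\det P$ by a nonzero real number, so
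$$\theta_\iota(q)=\left(\frac{\det P}{|\det P|}\right)^2$$
is a well-defined continuous map $S^n\to S^1$.

Since $S^n$ is simply connected, $\theta_\iota=e^{i\varphi}$ for a continuous function $\varphi:S^n\to\mathbb R$, unique up to adding a constant in $2\pi\mathbb Z$. Set
$$\mu(\iota)=\exp\big(i\max\varphi\big).$$
This does not depend on the choice of $\varphi$, and it is unchanged by reparametrizing $\iota$.

If $\iota'$ is $C^1$-close to $\iota$, then $\theta_{\iota'}$ is uniformly close to $\theta_\iota$, so it has a lift uniformly close to $\varphi$. Thus $\mu$ is continuous and descends to a continuous map on $\mathcal L$.

Finally, replacing $\iota$ by $A\iota$ replaces $P$ by $AP$. This adds the constant $2\arg\det A$ to $\varphi$, which proves $(*)$. ∎

## 3. Supplement: proof of Theorem B

As in [SS], the loop will permute classes in generating family homology. We push $k$ bumps of one sheet of a front through another sheet, a type of modification used in [EES], and then braid the bumps. The homology classes are explicit boxes. The loop is smoothly trivial because it is a commutator.

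### Background

Let $M$ be a closed manifold. A function $F:M\times\mathbb R^N\to\mathbb R$ *generates* a Legendrian $\Lambda\subset J^1M$ if $0$ is a regular value of $\partial_\eta F$ and the map $(x,\eta)\mapsto(x,\partial_xF,F)$ sends $\Sigma=\{\partial_\eta F=0\}$ diffeomorphically onto $\Lambda$. It is *linear at infinity* if it equals a nonzero linear function of $\eta$ outside a compact set. A *stabilization* of $F$ is $F(x,\eta)+Q(\xi)$, where $Q$ is a nondegenerate quadratic form in new variables $\xi$.

We use Chekanov's theorem [C], in the form stated in [ST, Proposition 3.14].

**Persistence theorem.** *Let $\Lambda_s\subset J^1M$, $0\le s\le1$, be an isotopy of closed Legendrians. Suppose that $f$ generates $\Lambda_0$ and is linear at infinity. Then there is a smooth path of functions $F_s$ generating $\Lambda_s$, such that $F_0$ is a stabilization of $f$ and $F_s=F_0$ outside a compact set.*

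On $X=M\times\mathbb R^N\times\mathbb R^N$ put $\delta(x,\eta,\eta')=F(x,\eta)-F(x,\eta')$. A critical point of $\delta$ with value $\ell>0$ corresponds to two points $(x,y,z)$ and $(x,y,z+\ell)$ of $\Lambda$, that is, to a Reeb chord of length $\ell$. For generic $\Lambda$ there are finitely many chords, and these critical points are nondegenerate [ST, §3.1]. In a compact family of embedded Legendrians, chord lengths are bounded away from zero, because $\partial_z$ is nowhere tangent to a Legendrian.

For $a>0$ set
$$G_a(F)=H_*\big(X,\{\delta<a\};\mathbb Z/2\big).$$
If $\varepsilon>0$ is smaller than all chord lengths, then $G_\varepsilon(F)$ is generating family homology, up to a shift of degree.

Call a smooth compact family of functions $F_b$ *tame* if $\partial_bF_b$ is bounded and $|\partial_\eta F_b|$ is bounded away from zero outside a compact set. Then $|\nabla\delta_b|$ is also bounded away from zero outside a compact set. All families below are tame: outside a compact set, they are stabilizations of families that are linear at infinity.

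**Lemma.** *If $a$ is a regular value of every $\delta_b$ in a tame family, then the pairs $(X,\{\delta_b<a\})$ form a fibre bundle over the parameter space. For two such values $\varepsilon<a$, transport along a path commutes with the natural map $G_\varepsilon\to G_a$.*

*Proof.* Let $\chi:\mathbb R\to[0,1]$ equal $1$ near the given values and have compact support in the set of common regular values. Lift each tangent vector $V$ of the parameter space to
$$V-\chi(\delta_b)\,(\partial_V\delta_b)\,\frac{\nabla\delta_b}{|\nabla\delta_b|^2}.$$
The lift is bounded, so it can be integrated along any path. It preserves the value of $\delta$ near the given levels, and hence preserves their sublevel sets. ∎

### Step 1. A sphere with four flat sheets

Choose a smooth function $p:\mathbb R\to\mathbb R$, equal to $\eta$ outside a compact set, such that:

* $p'$ takes the value $\frac12$ exactly twice, transversally;
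* $p$ has exactly four critical points $\eta_1<\eta_2<\eta_3<\eta_4$, all nondegenerate, and their values $z_i=p(\eta_i)$ satisfy $z_2<z_1<z_4<z_3$.

To obtain $p$, let $p'$ dip below zero twice. Between the dips, keep it in $(0,\frac12)$ long enough that $z_1<z_4$. Afterwards give it a hump above $1$ so that $\int(p'-1)=0$.

Let $\kappa(x)=(\frac12+|x|^2)^{-1}$ on a large ball in $\mathbb R^n$, cut off to zero further out. Put
$$f(x,\eta)=\eta+\kappa(x)\big(p(\eta)-\eta\big).$$
Then $\Sigma=\{|x|^2+p'(\eta)=\frac12\}$ is a sphere of revolution, cut out transversally. We regard $f$ as a function on $S^n\times\mathbb R$, where $S^n=\mathbb R^n\cup\{\infty\}$. It is linear at infinity. We make two small adjustments.

First, fix $x_0$ with $\kappa(x_0)=1$, so that $f(x_0,\cdot)=p$. Flatten $\kappa$ near $x_0$ so that $\kappa=1$ on a small closed ball $D$. Near $x_0$ the set $\Sigma$ consists of four graphs, both before and after this change. So $\Sigma$ remains a sphere.

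Second, add $\tau\eta$ to both $f$ and $p$, for a small $\tau$. This preserves the sphere and the second property of $p$. Double points of the resulting Legendrian correspond to critical points of $\delta+\tau(\eta-\eta')$ with value $0$ and $\eta\ne\eta'$. These exist only if $-\tau$ is a critical value of $\delta/(\eta-\eta')$. By Sard's theorem we can choose $\tau$ so that there are none.

Keep the names $f,p,\eta_i,z_i$ for the adjusted objects. Now $f$ generates an embedded sphere in $J^1\mathbb R^n$. Its front over $D$ consists of four horizontal sheets, at heights $z_2<z_1<z_4<z_3$.

### Step 2. Bumps and boxes

Fix a bump function $\rho:\mathbb R^n\to[0,1]$ supported in a very small closed ball $B$ about $0$, with $\rho(0)=1$ and $d\rho\ne0$ wherever $0<\rho<1$. Choose disjoint balls $B_i=x_i+B$ in the interior of $D$ and numbers $0<\lambda_i<z_3-z_4$, for $1\le i\le k$. Put
$$h(x)=\sum_{i=1}^k(z_4-z_1+\lambda_i)\,\rho(x-x_i).$$

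Let $I\subset(-\infty,\eta_2)$ be a compact interval about $\eta_1$. Let $\beta:\mathbb R\to[0,1]$ be supported in $I$, equal to $1$ near $\eta_1$, and monotone on each side of $\eta_1$. Define
$$f_h(x,\eta)=f(x,\eta)+h(x)\beta(\eta).$$
Since $h\ge0$ and $\beta'p'\ge0$, the set $\Sigma$ is unchanged. The only change in the front is that the sheet $z_1$ becomes $z_1+h$. This sheet misses $z_2$ and $z_3$, and it meets $z_4$ only where $dh\neq0$. So $f_h$ generates an embedded Legendrian sphere. We define $\Lambda_k$ by fixing one such $h$ with $\lambda_1<\lambda_2=\dots=\lambda_k$.

Let $F$ be $f_h$ or any stabilization of it. In suitable linear coordinates $u,v\in\mathbb R^K$, where $K\ge0$, its difference function is
$$\delta=f_h(x,\eta)-f_h(x,\eta')-|u|^2+|v|^2.$$
Let $J=[\eta_3,\eta_5]$, where $\eta_5>\eta_4$ satisfies $p(\eta_5)=z_3$. Then $p\le z_1$ on $I$, $p\ge z_4$ on $J$, and $p=z_3$ on $\partial J$. Consider the boxes
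$$W_i=\{x\in B_i,\ \ \eta\in I,\ \ \eta'\in J,\ \ |u|^2\le z_3-z_4,\ \ v=0\}.$$
On $W_i$ we have
$$\delta=p(\eta)+h(x)\beta(\eta)-p(\eta')-|u|^2\le\lambda_i.$$
On the faces where $x\in\partial B_i$ or $\eta\in\partial I$, we have $\delta\le z_1-z_4<0$. On the remaining faces, $\delta\le\lambda_i-(z_3-z_4)<0$. So $W_i$ defines a class $[W_i]\in G_a(F)$ for every $a>0$.

**Claim.** *In $G_a(F)$, the classes $[W_i]$ with $\lambda_i<a$ vanish, and those with $\lambda_i>a$ are linearly independent.*

If $\lambda_i<a$, then $W_i\subset\{\delta<a\}$, so its class vanishes. If $\lambda_j>a$, then $\delta=\lambda_j+|v|^2>a$ on the properly embedded plane
$$\{x=x_j,\ \eta=\eta_1,\ \eta'=\eta_4,\ u=0\}.$$
The mod $2$ intersection number with this plane is therefore defined on $G_a(F)$. The plane meets $W_j$ once, transversally, and misses the other boxes. This proves the claim.

**Proof of (1).** In a given isotopy class, fix a generic Legendrian, and let $c$ be its number of Reeb chords. Suppose that $\Lambda_k$ is isotopic to it. Apply the persistence theorem to $f_h$, and take $\varepsilon$ smaller than $\lambda_1$ and all chord lengths along the isotopy. The Claim, the Lemma and the Morse inequalities give, in turn,
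$$k\le\dim G_\varepsilon(F_0)=\dim G_\varepsilon(F_1)\le c.$$
So only finitely many $\Lambda_k$ lie in this class. ∎

### Step 3. The loop

Varying the centres $x_i$ and the numbers $\lambda_i$, with the balls kept disjoint, gives a Legendrian isotopy. Since $n\ge2$, we can exchange $(x_1,\lambda_1)$ with $(x_2,\lambda_2)$ in this way. The function $h$ returns to itself, so we get a loop $\sigma$. Let $\sigma'$ similarly exchange the second and third bumps. Take both loops to be constant near their endpoints, and put
$$\gamma_k=\sigma\sigma'\sigma^{-1}\sigma'^{-1}.$$
This loop permutes the first three bumps cyclically. It comes with a smooth loop of generating families $f_t=f_{h_t}$, for $t\in S^1=\mathbb R/\mathbb Z$.

**Proof of (2).** Let
$$Y=(\mathbb R^n\times\mathbb R)\setminus\{(0,z_2),(0,z_3),(0,z_4)\}.$$
Let $\mathcal M$ be the space of smooth maps $g=(y,z):D\to Y$ that equal $(0,z_1)$ on a fixed thin collar of $\partial D$. Each $g\in\mathcal M$ gives a smooth embedding of $\Sigma$: replace the first sheet over $D$ by the graph of $g$. Both $\sigma$ and $\sigma'$ come from loops in $\mathcal M$, via $g=(dh,z_1+h)$.

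By smooth approximation, $\mathcal M$ is weakly equivalent to the loop space $\Omega^nY$. Every component of a loop space has abelian fundamental group. So the commutator $\gamma_k$ is contractible in $\mathcal M$, and hence through smooth embeddings.

A *formal Legendrian embedding* is a smooth embedding together with a homotopy of its differential, through injective bundle maps, to one whose images are Lagrangian subspaces of $\ker\alpha$. For the graph of $g$, use the straight-line homotopy from
$$V\mapsto\big(V,\ dy(V),\ dz(V)\big)\qquad\text{to}\qquad V\mapsto\big(V,\ SV,\ y\cdot V\big),$$
where $S$ is the symmetric part of the matrix $dy$. This homotopy depends continuously on $g$, and it is constant wherever the graph is already Legendrian. Thus the contraction passes through formal Legendrian embeddings. ∎

**Proof of (3).** The boxes move with the bumps, and $\delta<0$ on their boundaries throughout. So transport in $G_\varepsilon$ around the loop $f_t$, or around any stabilization of it, sends
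$$[W_1]\longmapsto[W_j]\qquad\text{for some } j\in\{2,3\}.\tag{$**$}$$
By the Claim, this action is nontrivial.

Suppose that $\gamma_k$ is contractible in $\mathcal L$. Then there is a family $\Lambda_{s,t}$, with $(s,t)\in[0,1]\times S^1$, such that
$$\Lambda_{0,t}=\gamma_k(t),\qquad \Lambda_{s,0}=\Lambda_{1,t}=\Lambda_k.$$
We may take it to be smooth, since the Legendrians near a given one are the $1$-jet graphs of functions on it.

For each $s$, the loop $t\mapsto\Lambda_{s,t}$ has a trace, which is an embedded Legendrian $T_s\subset J^1(S^1\times S^n)$. Its slice over $t$ is $\Lambda_{s,t}$, with the coordinate dual to $t$ equal to $\alpha(\partial_t\iota_{s,t})$ for any local parametrization $\iota_{s,t}$. The function $(t,x,\eta)\mapsto f_t(x,\eta)$ generates $T_0$.

Apply the persistence theorem to the isotopy $T_s$, and restrict the resulting functions to each $t$. This gives a tame family $F_{s,t}$ in which $F_{0,t}$ is a stabilization of $f_t$. Every positive critical value of $\delta_{s,t}$ is a chord length of $\Lambda_{s,t}$.

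Take $\varepsilon>0$ smaller than $\lambda_1$ and all these lengths. By Sard's theorem, choose $a\in(\lambda_1,\lambda_2)$ that is not a chord length of $\Lambda_k$.

By the Lemma, the groups $G_\varepsilon(F_{s,t})$ form a local system on the cylinder. The loop $s=0$ is homotopic, with its base point fixed, to the loop that runs along $t=0$, around $s=1$, and back. Along this second loop the Legendrian is always $\Lambda_k$, so $a$ is always a regular value. By the Lemma again, transport around either loop preserves the kernel of
$$G_\varepsilon(F_{0,0})\longrightarrow G_a(F_{0,0}).$$
By the Claim, this kernel contains $[W_1]$ but neither $[W_2]$ nor $[W_3]$. This contradicts $(**)$. ∎

**Remark.** The Lemma also gives operators of the kind constructed for [SS, Theorem 1.1], where the input is likewise a sphere of generating families. For a loop, the operator is transport. Over $S^m$ with $m\ge2$, the bundle with fibre $(X,X')=(X,\{\delta<\varepsilon\})$ has a clutching map $C:S^{m-1}\times(X,X')\to(X,X')$. Then $c\mapsto C_*([S^{m-1}]\times c)$ is an endomorphism of $G_\varepsilon$ that raises degree by $m-1$. It is homotopy invariant and additive in the sphere of generating families, because the clutching class and the Hurewicz map are. We neither claim nor use that these operators depend only on the underlying family of Legendrians.

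## References

Numbered statements refer to the arXiv versions.

[A] V. I. Arnold, *On a characteristic class entering into conditions of quantization*, Funct. Anal. Appl. 1 (1967).

[C] Yu. V. Chekanov, *Critical points of quasi-functions and generating families of Legendrian manifolds*, Funct. Anal. Appl. 30 (1996).

[EES] T. Ekholm, J. Etnyre, M. Sullivan, *Non-isotopic Legendrian submanifolds in $\mathbb R^{2n+1}$*, J. Differential Geom. 71 (2005), 85–128.

[FMP1] E. Fernández, J. Martínez-Aguinaga, F. Presas, *Loops of Legendrians in contact 3-manifolds*, arXiv:1810.03194.

[FMP2] E. Fernández, J. Martínez-Aguinaga, F. Presas, *Fundamental groups of formal Legendrian and horizontal embedding spaces*, Algebr. Geom. Topol. 20 (2020); arXiv:1711.04320.

[K] T. Kálmán, *Contact homology and one parameter families of Legendrian knots*, Geom. Topol. 9 (2005), 2013–2078.

[OP] Y. Okamoto, M. Poppr, *Non-contractible loops of Legendrian tori from families of knots*, arXiv:2602.11538.

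[Se] P. Seidel, *Graded Lagrangian submanifolds*, Bull. Soc. Math. France 128 (2000).

[SS] J. Sabloff, M. Sullivan, *Families of Legendrian submanifolds via generating families*, Quantum Topol. 7 (2016), 639–668; arXiv:1311.0528.

[ST] J. Sabloff, L. Traynor, *Obstructions to Lagrangian cobordisms between Legendrians via generating families*, Algebr. Geom. Topol. 13 (2013); arXiv:1109.5660.
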